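\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline{\varepsilon}}

\begin{document}
\title[End to end gluing with arbitrary necksizes]{End to End Gluing of Constant $Q$-Curvature Metrics with Arbitrary Necksizes}
\author{Claude}
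\date{Autonomous unpublished manuscript}

\begin{abstract}
We glue complete, constant $Q$-curvature metrics on punctured spheres along ends whose necksizes need not agree, without assuming that a necksize can be changed to first order. Any two limits of nondegenerate metrics can be joined using at most two additional punctures. Apart from countably many pairs of necksizes we find the least possible number: zero if the necksizes agree and one if they differ. The main new ingredient is a global existence theorem for three-ended metrics with two prescribed necksizes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complete conformal metrics of constant positive curvature on a finitely punctured sphere were first studied for scalar curvature. Schoen \cite{Sch} and Mazzeo and Pacard \cite{MP} constructed examples, their ends were described in \cite{CGS,KMPS}, and Mazzeo, Pollack and Uhlenbeck \cite{MPU} developed the moduli theory. Ratzkin \cite{R1} showed how to join two such metrics along ends of the same necksize. Much of this theory now exists for $Q$-curvature. See \cite{FK,JX,R2} for the ends, \cite{ADR,CRS} for the moduli space, and \cite{ACDRS,AWY} for examples with small necks. The end to end construction was carried over by Aiken, Caju, Ratzkin and Silva Santos \cite{ACRS}. In this paper we study what happens when their hypotheses on the necksizes are dropped.

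Let $n\geq5$. In stereographic coordinates, a conformal metric $g=u^{\frac4{n-4}}g_{\rm euc}$ has the $Q$-curvature $n(n^2-4)/8$ of the round sphere exactly when
\begin{equation}\label{pde}
\Delta^2u=f(u):=\frac{n(n-4)(n^2-4)}{16}\,u^p,\qquad p=\frac{n+4}{n-4}.
\end{equation}
Let $\M_k$ be the set of such metrics that are complete on the complement of $k$ ordered points of $\Ss^n$. A sequence converges in $\M_k$ if the punctures converge and the metrics converge smoothly on compact sets. We do not divide by the M\"obius group.

Each end is asymptotic to a periodic Delaunay metric and so has a necksize $\eps\in(0,\beps]$, where $\beps=(n(n-4)/(n^2-4))^{(n-4)/8}$ belongs to the cylinder. A Jacobi field is a solution of the linearization of \eqref{pde}. As in \cite{ACRS}, the metric is \emph{unmarked nondegenerate} if no nonzero Jacobi field is $O(e^{-\beta t})$ on every end, in cylindrical coordinates, with $\beta>1$. We shorten this to \emph{nondegenerate}.

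The main theorem of \cite{ACRS} joins $g_1\in\M_{k_1+1}$ and $g_2\in\M_{k_2+1}$ along one end of each, producing nondegenerate metrics in $\M_{k_1+k_2}$. It assumes that both metrics are nondegenerate, that the two necksizes agree, and that a deformation of $g_1$ changes its necksize to first order.

We use a larger class of metrics. A \emph{summand} is a metric $g_i\in\M_{k_i+1}$, with a marked puncture $q_0^i$, that is a limit in $\M_{k_i+1}$ of nondegenerate metrics. It may itself be degenerate. We write $M_i$ for its domain and $\eps_i$ for its necksize at $q_0^i$.

\begin{definition}\label{def:glue}
The summands $g_1,\dots,g_N$ \emph{can be glued with $\nu$ additional punctures} if there are metrics $g^m\in\M_{k_1+\dots+k_N+\nu}$, M\"obius transformations $\Phi_i^m$, and open round balls $B_i^m\ni q_0^i$ shrinking to $q_0^i$, such that
\begin{itemize}
\item the sets $\Phi_i^m(\Ss^n\setminus B_i^m)$ are pairwise disjoint, and the $i$th contains exactly $k_i$ punctures;
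\item $(\Phi_i^m)^*g^m\to g_i$ in $C^\infty_{\rm loc}(M_i)$ as $m\to\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Any two summands can be glued with at most two additional punctures. Moreover, there is a countable set $\mathcal E\subset(0,\beps)$, depending only on $n$, such that, unless both $\eps_1$ and $\eps_2$ lie in $\mathcal E$, the least possible number of additional punctures is
\[
0\quad\text{if }\eps_1=\eps_2,\qquad\qquad 1\quad\text{if }\eps_1\neq\eps_2 .
\]
In each of these cases the glued metrics can be chosen nondegenerate.
\end{theorem}

The exceptions can be described explicitly. Call a summand $g_i$ \emph{maximal} if all nearby nondegenerate metrics have necksize at most $\eps_i$ at the marked end, and define \emph{minimal} likewise. Call it \emph{rigid} if it is both. Theorem \ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:equal}
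Let $g_1$ and $g_2$ be summands.
\begin{enumerate}
\item[(a)] If they can be glued with no additional punctures, then $\eps_1=\eps_2$.
\item[(b)] Let $\eps_1=\eps_2$. If neither summand is minimal, or neither is maximal, they can be glued with no additional punctures, by nondegenerate metrics. This always applies when the common necksize is $\beps$.
\item[(c)] Let $\eps_1=\eps_2$ and let both summands be nondegenerate. Then they can be glued with no additional punctures, except possibly when one is maximal and the other is minimal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:many}
Let $g_1,\dots,g_N$ be summands with arbitrary necksizes, $r$ of which are rigid. Then they can be glued with $\max\{1,r\}$ additional punctures, by nondegenerate metrics.
\end{theorem}

\begin{remark}
A nondegenerate summand whose necksize changes to first order is neither maximal nor minimal. We recover the theorem of \cite{ACRS}, by a different proof, as Corollary \ref{cor:old}. Two questions remain open. We do not know whether $\mathcal E$ can be taken to be empty, or whether every metric in $\M_k$ is a limit of nondegenerate ones.
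\end{remark}

To pass from one necksize to another we insert a metric with three ends. Neither necksize is small, and they may be far apart, so perturbing a known solution does not supply this metric.

\begin{theorem}\label{thm:three}
Let $\eps_1\in(0,\beps)$. For every $\eps_2\in(0,\beps]\setminus\{\eps_1\}$ there is a metric in $\M_3$ whose first two necksizes are $\eps_1$ and $\eps_2$. For all but countably many $\eps_2$ it can be chosen nondegenerate.
\end{theorem}

For surfaces of constant mean curvature, the analogous existence statement is part of the classification of triunduloids \cite{GKS}, which uses conjugate minimal surfaces. We argue by continuation instead. We fix the three punctures and impose two conditions on the asymptotics. The resulting analytic set has expected dimension one, and it is compact except where an end disappears. We show that this happens along exactly two arcs. A parity argument, as in the analytic bifurcation theory of Dancer \cite{Dan} and Buffoni and Toland \cite{BT}, joins these arcs by a path of metrics, all but finitely many of which are nondegenerate. Two such paths sweep out all the values of $\eps_2$.

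As an application we obtain nondegenerate metrics with any number of large necks.

\begin{corollary}\label{cor:dense}
For each $k\geq3$, the vectors formed by the first $k-1$ necksizes of the nondegenerate metrics in $\M_k$ are dense in $(0,\beps]^{k-1}$.
\end{corollary}

Section \ref{sec:prelim} collects known facts and a priori estimates. Section \ref{sec:linear} contains the linear analysis and the local description of $\M_k$. We prove Theorem \ref{thm:equal} in Section \ref{sec:equal}, Theorem \ref{thm:three} in Section \ref{sec:three}, and the remaining results in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $a=\frac{n-4}2$, $b=a+2$, $a_\ell=a+\ell$ and $b_\ell=b+\ell$. Stereographic coordinates are chosen so that $\infty$ is not a puncture.

\subsection{Delaunay metrics}

The cylindrical coordinates centered at $q\in\R^n$ are $x=q+e^{-t}\theta$ and $v=e^{-at}u$. They turn \eqref{pde} into $Pv=f(v)$, where
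\[
P=\partial_t^4+2\Delta_\theta\partial_t^2+\Delta_\theta^2-(a^2+b^2)\partial_t^2-2ab\Delta_\theta+a^2b^2 .
\]
On spherical harmonics of degree $\ell$ this operator acts as $P_\ell=(\partial_t^2-a_\ell^2)(\partial_t^2-b_\ell^2)$. Its Green's function
\[
G_\ell=\frac{e^{-a_\ell|t|}}{2a_\ell}*\frac{e^{-b_\ell|t|}}{2b_\ell}
\]
is positive and strictly decreasing in $\ell$. If $w$ and $P_\ell w$ are $O(e^{\gamma|t|})$ with $\gamma<a_\ell$, then $w=G_\ell*P_\ell w$.

Multiplying the equation by $v_t$ shows that the mean over $\{t\}\times\Ss^{n-1}$ of
\begin{equation}\label{poho}
-v_tv_{ttt}+\tfrac12v_{tt}^2+|\nabla_\theta v_t|^2+\tfrac{a^2+b^2}2v_t^2-\tfrac12(\Delta_\theta v)^2-ab|\nabla_\theta v|^2-\tfrac{a^2b^2}2v^2+\tfrac{vf(v)}{p+1}
\end{equation}
is independent of $t$ on any annulus without punctures. We call this Pohozaev invariant the \emph{energy}.

\begin{theorem}[\cite{Lin}, \cite{FK}; see also {\cite[\S2.2]{R2}}]\label{thm:FK}
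A positive solution of \eqref{pde} on $\R^n\setminus\{0\}$ either defines a smooth metric on $\Ss^n$, or is radial with $v$ periodic. Up to translation, the positive solutions of $P_0v=f(v)$ on $\R$ are $V_0=(\cosh t)^{-a}$ and one periodic solution with minimum $\eps$ for each $\eps\in(0,\beps]$. The latter is constant if $\eps=\beps$. Otherwise it has exactly two critical points per period and is even about each. Its energy $h$ defines a decreasing homeomorphism $\eps\mapsto h$ from $(0,\beps]$ onto an interval $[\bar h,0)$.
\end{theorem}

We label the periodic, or Delaunay, solutions by energy. Let $V_h$ be the one with a maximum at $t=0$, and let $T(h)$ be its period. The $V_h$ are uniformly bounded, and $V_h\to V_0$ locally as $h\to0$ \cite{FK}. If $h_i\to0$, $|\tau_i|\leq T(h_i)/2$ and $|\tau_i|\to\infty$, then $V_{h_i}(\cdot-\tau_i)\to0$ locally, because $V_h$ decreases on $[0,T(h)/2]$. From $V_h=G_0*f(V_h)$ and interior estimates we get, uniformly in $h\in[\bar h,0]$,
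\begin{equation}\label{harnack}
|V_h'|<aV_h,\qquad V_h\geq ce^{-a|t|},\qquad |V_h^{(j)}|\leq C_jV_h .
\end{equation}

\subsection{Deformations of Delaunay metrics}

For $\zeta=(\tau,A)\in\R\times\R^n$, conformal invariance gives the solution
\[
V_{h,\zeta}(t,\theta)=|\theta-e^{-t}A|^{-a}\,V_h\big(t-\tau+\log|\theta-e^{-t}A|\big),\qquad e^t>|A|.
\]
With $V=V_h(\cdot-\tau)$ we have
\begin{equation}\label{expand}
V_{h,\zeta}=V+\langle A,\theta\rangle J_++O(e^{-2t}V),\qquad J_\pm:=e^{\mp t}(aV\mp V')>0 .
\end{equation}
Both $J_+$ and $J_-$ solve $P_1J=f'(V)J$; the second comes from translating the puncture. When $h=0$, the Euclidean factor $u=e^{at}V_{0,\zeta}$ is smooth at $q$, with
\begin{equation}\label{jet}
u(q)=2^ae^{a\tau},\qquad\nabla\log u(q)=2aA .
\end{equation}
Thus any positive function that is smooth at $q$ satisfies $v=V_{0,\zeta}+O(e^{-bt})$ for exactly one $\zeta$.

\subsection{Asymptotics and a priori estimates}

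Let $u>0$ solve \eqref{pde} on a finitely punctured sphere. Then $f(u)$ is integrable near the punctures, and the equation holds across them in the sense of distributions \cite{JX}. Inverting the Paneitz operator of $\Ss^n$ gives
\begin{equation}\label{integral}
u=c_n|x|^{4-n}*f(u).
\end{equation}
In particular $-\Delta u>0$, so the following theorem applies.

\begin{theorem}[\cite{JX}, {\cite[Theorem 1]{R2}}]\label{thm:asymp}
A positive solution of \eqref{pde} with $-\Delta u>0$ in a punctured ball either extends smoothly, or satisfies $v=V_{h,\zeta}+O(e^{-\beta t})$ for some $h<0$, some $\zeta$ and some $\beta>1$.
\end{theorem}

In the second case we call $z=V_h(\cdot-\tau)$ the \emph{asymptote} of the end. The energy of $v$ is then $h$. So a singularity is removable exactly when its energy vanishes, and the necksizes are continuous on $\M_k$.

The next lemma is a form of the familiar convexity of round balls; compare \cite{ADR}. We prove it by the method of moving spheres \cite{Li}.

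\begin{lemma}\label{lem:convex}
Let $g\in\M_k$ have singular set $\Lambda$, and let $e$ be a unit vector. If $\overline{\B_\lambda(x+\lambda e)}$ misses $\Lambda$, then $\partial_e\log u(x)\leq a/\lambda$. Consequently, with $d=\operatorname{dist}(\cdot,\Lambda)$,
\begin{equation}\label{upper}
|\nabla\log u|\leq2a/d,\qquad u\leq C_nd^{-a}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a center $x_0$. For $\lambda<d(x_0)$ let $u_\lambda$ be the Kelvin transform of $u$ in $\partial\B_\lambda(x_0)$. Outside the ball, \eqref{integral} expresses $u-u_\lambda$ as the integral of $f(u)-f(u_\lambda)$ over the exterior, against a positive kernel bounded by $c_n|x-y|^{4-n}$. Let $\Omega_\lambda$ be the part of the exterior where $u<u_\lambda$. The Hardy--Littlewood--Sobolev inequality gives
\[
\|u_\lambda-u\|_{L^{p+1}(\Omega_\lambda)}\leq C\|u_\lambda\|^{p-1}_{L^{p+1}(\Omega_\lambda)}\|u_\lambda-u\|_{L^{p+1}(\Omega_\lambda)}.
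\]
Hence $\Omega_\lambda$ is empty whenever $\|u_\lambda\|_{L^{p+1}(\Omega_\lambda)}$ is small, as it is for small $\lambda$. If $\Omega_{\lambda_0}$ is empty, then $u>u_{\lambda_0}$ in the open exterior, since $u$ is unbounded there and $u_{\lambda_0}$ is not. By dominated convergence, $\Omega_\lambda$ is then empty for $\lambda$ near $\lambda_0$. So it is empty for all $\lambda<d(x_0)$.

Differentiating $u\geq u_\lambda$ at the sphere gives the first claim, and letting $\lambda\nearrow d(x)/2$ gives the gradient bound. That bound and \eqref{integral} give $u\geq cd^4u^p$.
\end{proof}

Consider a sequence in $\M_k$ whose punctures converge. By \eqref{upper}, used in two stereographic charts, a subsequence converges smoothly away from the limiting punctures. The limit is either zero or a positive solution.

\section{Linear Analysis}\label{sec:linear}

\subsection{The Jacobi operator on a Delaunay solution}

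Let $\LL_V=P-f'(V)$, where $V$ is a Delaunay solution of period $T$. When $V$ is constant, the equation in degree $0$ has one pair of imaginary characteristic roots $\pm i\omega$, and we set $T=2\pi/\omega$. A number $\gamma$ is an \emph{indicial root} if, for some $\ell$, the equation $P_\ell w=f'(V)w$ has a Floquet multiplier of modulus $e^{-\gamma T}$. The boundary form in Green's formula is a symplectic form on the solutions of this equation, preserved by the monodromy. Hence the multipliers occur in reciprocal pairs.

We will use the following positivity property. Put
\[
y_1=w,\quad y_2=(\partial_t+b_\ell)y_1,\quad y_3=(\partial_t+a_\ell)y_2,\quad y_4=(\partial_t-a_\ell)y_3 .
\]
Then $(\partial_t-b_\ell)y_4=f'(V)y_1$. This first order system has nonnegative off-diagonal coefficients, so
\begin{equation}\label{cone}
y_1,\dots,y_4\geq0\text{ at }t_0\quad\Longrightarrow\quad y_4(t)\geq e^{b_\ell(t-t_0)}y_4(t_0)\text{ for }t\geq t_0 .
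\end{equation}
The next lemma refines facts from \cite{R2,Kon}. Comparison with $J_\pm$ is also used in \cite{Kon}.

\begin{lemma}\label{lem:floquet}
In degree $0$ the multipliers are $1,1$ and a pair whose indicial roots satisfy $|\gamma|\geq b$. In degree $1$ they are $e^{-T},e^{T}$ and a pair with $|\gamma|\geq b+1$. In higher degrees all roots satisfy $|\gamma|>1$. If $V$ is not constant, then $V''\neq0$ wherever $V'=0$.
\end{lemma}

\begin{proof}
By \eqref{cone} some multiplier has modulus at least $e^{b_\ell T}$. Together with the solutions $V'$ (or $\cos\omega t$) and $J_\pm$, this settles degrees $0$ and $1$.

Let $\ell\geq2$ and let $w\neq0$ be a complex solution with $e^{\gamma t}|w|$ periodic and $|\gamma|\leq1$. Put $J=J_+^{(1+\gamma)/2}J_-^{(1-\gamma)/2}$. Since $J_\pm=G_1*(f'(V)J_\pm)$, H\"older's inequality gives $G_1*(f'(V)J)\leq J$. The function $|w|/J$ is periodic, and we normalize its maximum to be $1$. Then
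\begin{equation}\label{compare}
|w|\leq G_\ell*(f'(V)|w|)<G_1*(f'(V)J)\leq J
\end{equation}
everywhere, which is a contradiction.

Finally, $V'''=0$ at a critical point, by evenness. If $V''$ also vanished there, then $w=V'$ would have $y_1=y_2=y_3=0\neq y_4$ at that point, and \eqref{cone} would contradict periodicity.
\end{proof}

\begin{lemma}\label{lem:bubble}
Let $V$ be zero or a translate of $V_0$, and suppose that $P_\ell w=f'(V)w$ and $|w|\leq Ce^{-\gamma t}$ on $\R$. Then $w=0$ if either $\ell\geq2$ and $|\gamma|<b$, or $\ell\leq1$ and $a+1<\gamma<b$.
\end{lemma}

\begin{proof}
The case $V=0$ is clear, so let $V=V_0$. The potential decays exponentially. Hence at each end of $\R$ there is a basis of solutions asymptotic, with derivatives, to $e^{\pm a_\ell t}$ and $e^{\pm b_\ell t}$. In the first case this forces $w=O(e^{-a_\ell|t|})$. With $J=J_+=a(\cosh t)^{-a-1}$, the ratio $|w|/J$ then attains its maximum, and \eqref{compare} shows that $w=0$.

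In the second case a nonzero $w$ is asymptotic to a nonzero multiple of $e^{-b_\ell t}$ as $t\to\infty$. After reversing $t$, all four $y_j$ have the same sign near $-\infty$. Then \eqref{cone} contradicts $\gamma<b$.
\end{proof}

It follows that
\begin{equation}\label{gap}
\LL_{V_h}\text{ has no indicial root in }(1,a+\tfrac74]\text{ when }|h|\text{ is small}.
\end{equation}
In degrees $0$ and $1$ this is part of Lemma \ref{lem:floquet}. If it failed in higher degrees, we could take Floquet solutions $w_i(t,\theta)$ with $h_i\to0$ and translate them so that the periodic functions $e^{\gamma_it}|w_i|$ attain their maximum $1$ on $\{t=0\}$. A limit would be nonzero and orthogonal to the harmonics of degree at most one, contrary to Lemma \ref{lem:bubble}.

Let $\D$ be the set of all translates of all Delaunay solutions, regarded as a subset of the phase space $\R^4$.

\begin{lemma}\label{lem:D}
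The set $\D$ is a real analytic surface, on which the energy $h$ and the period are analytic. We have $dh\neq0$ except at the constant solution. The tangent space $T_V\D$ is the generalized eigenspace of the multiplier $1$ in degree $0$.
\end{lemma}

\begin{proof}
The equation $P_0v=f(v)$ is an analytic Hamiltonian system. At a nonconstant orbit the multiplier $1$ has multiplicity exactly two. So the orbit continues to an analytic family of periodic orbits parametrized by energy. The constant solution has one pair of real and one pair of imaginary eigenvalues. There Lyapunov's center theorem gives an analytic disk of periodic orbits, with analytic period. See \cite{SM} for both facts. Each energy level contains only one orbit of $\D$, so these families fill out neighborhoods in $\D$. Tangent vectors are radial Jacobi fields of at most linear growth, which gives the last statement.
\end{proof}

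\subsection{Function spaces and uniform estimates}

On a manifold with cylindrical ends, $C^{j,\alpha}_{-\gamma}$ consists of the functions $w$ for which $e^{\gamma t}w$ is bounded in $C^{j,\alpha}$. The weight may depend on the end. We use the standard theory of elliptic operators with periodic ends \cite{Tau,MPU}, in the following form.
\begin{enumerate}
\item[(L1)] Suppose $w=O(e^{-\gamma t})$ and $\LL_Vw=O(e^{-\gamma't})$ as $t\to\infty$, where $\gamma'>\gamma$ is not an indicial root. Then, up to $O(e^{-\gamma't})$, the function $w$ is a finite sum of solutions of $\LL_V\psi=0$ belonging to the roots in $[\gamma,\gamma')$.
\item[(L2)] Let $L$ be formally self-adjoint, elliptic, and exponentially asymptotic to some $\LL_V$ on each end. If no weight is an indicial root, then $L:C^{4,\alpha}_{-\gamma}\to C^{0,\alpha}_{-\gamma}$ is Fredholm. Its range is the annihilator of its kernel in $C^{4,\alpha}_{\gamma}$. When a weight increases past a root, the index drops by the multiplicity of that root.
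\end{enumerate}
By Lemma \ref{lem:floquet}, with $k$ ends and weights in $(0,1)$ the index is $-k$.

We need two regimes. In the \emph{thick} regime, $\gamma\in(0,1)$ and the energy of $V\in\D$ is bounded away from zero. In the \emph{thin} regime, $\gamma\in(a+1,b)$ and the energy is sufficiently close to zero, depending on $\gamma$. The latter weights are the analogues of those of Mazzeo and Pacard \cite{MP}.

\begin{lemma}\label{lem:estimate}
In either regime there are $C,\delta_0>0$, independent of $V$, with the following property. If $|E|\leq\delta_0$ and $w=O(e^{-\gamma t})$ on $[0,\infty)\times\Ss^{n-1}$, then
\[
\sup e^{\gamma t}|w|\leq C\sup e^{\gamma t}|(\LL_V-E)w|+C\sup_{0\leq t\leq3}|w| .
\]
\end{lemma}

\begin{proof}
By a cutoff and interior estimates, it suffices to prove this on the whole cylinder, without the last term. Suppose that it fails along a sequence with $E_i\to0$, and with energies tending to zero in the thin regime. Translate and normalize so that $\sup e^{\gamma t}|w_i|=1$ and $|w_i|\geq\frac12$ somewhere on $\{t=0\}$. A subsequence converges to a nonzero solution of $\LL_Vw=0$ with $|w|\leq e^{-\gamma t}$. In the thick regime $V\in\D$, which is impossible because $\gamma$ is not an indicial root. In the thin regime we contradict Lemma \ref{lem:bubble}.
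\end{proof}

\begin{proposition}\label{prop:uniform}
Let $g_i\in\M_k$ have a puncture at the origin, of energy $h_i$, and no other puncture in a fixed ball about it. Suppose that $u_i\to u>0$ locally in the punctured ball, and let $h=\lim h_i$.
\begin{enumerate}
\item[(i)] If $h<0$, the asymptotes $z_i$ converge to the asymptote of $u$, and $|v_i-z_i|\leq Ce^{-3t/4}$.
\item[(ii)] If $h=0$, let $\zeta$ be determined from $u$ by \eqref{jet}. Then there are $\zeta_i\to\zeta$ with $|v_i-V_{h_i,\zeta_i}|\leq Ce^{-(a+7/4)t}$.
\end{enumerate}
These bounds hold for large $i$ and $t\geq t_*$, with $C$ and $t_*$ independent of $i$.
\end{proposition}

\begin{proof}
If $\langle e,x\rangle\geq0$, the closed ball of radius $\lambda$ about $x+\lambda e$ misses the origin. Lemma \ref{lem:convex}, with a fixed small $\lambda$, therefore gives
\begin{equation}\label{radial}
|\nabla_\theta\log v_i|\leq Ce^{-t},\qquad -a-Ce^{-t}\leq\partial_t\log v_i\leq3a .
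\end{equation}
Let $\zeta_i=(\tau_i,A_i)$ be given by Theorem \ref{thm:asymp}, with $|\tau_i|\leq T(h_i)/2$. Comparing \eqref{expand} and \eqref{radial} at the critical points of $z_i$, as $t\to\infty$, shows that the $A_i$ are bounded.

In case (i) put $W_i=z_i$ and $\gamma=\frac34$. In case (ii) put $W_i=V_{h_i,\zeta_i}$ and $\gamma=a+\frac74$. For each large $i$, the difference $w_i=v_i-W_i$ is $O(e^{-\gamma t})$. In case (ii) this follows by iterating (L1), using \eqref{gap} and $\LL_{z_i}w_i=O(e^{-t}|w_i|)$.

Fix a small $\delta$ and a large $t_0$. Let $t_i\geq t_0$ be the least number such that $|w_i|\leq\delta W_i$ for $t\geq t_i$. In this region $\LL_{z_i}w_i=E_iw_i$ with $|E_i|\leq C(\delta+e^{-t_0})\leq\delta_0$. Writing $\sigma_i=z_i(t_i)$, we obtain from Lemma \ref{lem:estimate} and \eqref{harnack} that
\begin{equation}\label{decay}
|w_i|\leq C\sigma_ie^{-\gamma(t-t_i)}\qquad(t\geq t_i).
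\end{equation}

Suppose that $t_i\to\infty$ along a subsequence. We may assume that $\sigma_i\to\sigma\geq0$, and that $v_i(t_i+\cdot)/\sigma_i$ and $W_i(t_i+\cdot)/\sigma_i$ converge. By \eqref{harnack} and \eqref{radial}, both limits are positive radial solutions of $Pv=\sigma^{p-1}f(v)$ that are $O(e^{-at})$ as $t\to-\infty$. Their difference has absolute value $\delta$ at $t=0$ and is $O(e^{-\gamma t})$ as $t\to\infty$.

If $\sigma=0$ we are in case (ii). The difference is then a nonzero multiple of $e^{-bt}$, which violates the bound at $-\infty$. If $\sigma>0$, both limits, multiplied by $\sigma$, are listed in Theorem \ref{thm:FK}. A periodic solution in that list is asymptotic to no other. Distinct translates of $V_0$, which arise only in case (ii), differ at order $e^{-at}$. This is again a contradiction.

So the $t_i$ are bounded, and \eqref{decay} gives the stated bounds. In case (i) they identify every limit of $z_i$ as the asymptote of $u$. In case (ii) the $\tau_i$ are bounded, since otherwise $v=O(e^{-\gamma t})$, contrary to $u(0)>0$. Every limit of $\zeta_i$ then satisfies \eqref{jet}, because $\gamma>a+1$.
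\end{proof}

\subsection{The local structure of the moduli space}\label{sec:chart}

We adapt the description in \cite{MPU,KMPS,CRS}. Fix $g\in\M_k$, with domain $M$, punctures $q_j^0$ and asymptotes $z_j^0$. Write $x=q_j^0+e^{-s}\theta$ on the $j$th end, and let $\chi_j$ be a cutoff function supported there and equal to $1$ for large $s$. Let $y=(q_j,z_j)_j$ range over a neighborhood of $y^0=(q_j^0,z_j^0)_j$ in $(\R^n\times\D)^k$.

We reparametrize each end so that its period does not depend on $y$. Let $\mu_j$ be the ratio of the periods of $z_j$ and $z_j^0$. Let $\tau_j$ be an analytic function of $z_j$ vanishing at $z_j^0$; it is zero unless we say otherwise. For $y$ near $y^0$, the map
\[
\varphi_y(x)=x+\sum_j\chi_j\,\big(q_j+e^{-\mu_js-\tau_j}\theta-x\big)
\]
is a diffeomorphism from $M$ onto $\Ss^n\setminus\{q_1,\dots,q_k\}$. Choose a smooth metric $\rho^2g_{\rm euc}$ on $M$ with $\rho=e^s$ on the ends, and put
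\[
\hat g_y=\rho^2\exp\Big(2\sum_j\chi_j\big((\mu_j-1)s+\tau_j\big)\Big)\varphi_y^*g_{\rm euc}.
\]
Far out on the $j$th end, $\hat g_y=\mu_j^2ds^2+d\theta^2$. There $W_j=z_j(\mu_js+\tau_j)$ is an exact solution whose period in $s$ is independent of $y$. With $P_{\hat g_y}$ the Paneitz operator, define
\begin{equation}\label{chart}
\F(y,w)=P_{\hat g_y}v-f(v),\qquad v=\sum_j\chi_jW_j+w,\qquad w\in C^{4,\alpha}_{-1/2}.
\end{equation}
Near the point representing $g$, this is a real analytic map into $C^{0,\alpha}_{-1/2}$. A zero gives the metric $(\varphi_y)_*(v^{4/(n-4)}\hat g_y)\in\M_k$. By Proposition \ref{prop:uniform}(i), convergence in $\M_k$ implies convergence of $(y,w)$. So the zero set of $\F$ is homeomorphic to a neighborhood of $g$ in $\M_k$.

\begin{proposition}\label{prop:local}
At a zero, $d\F$ is Fredholm, and it has index $k$ if the punctures are held fixed. With the punctures free, it is surjective if and only if the metric is nondegenerate. In that case, for each $j$, the differential $dz_j$ does not vanish identically on $\ker d\F$.
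\end{proposition}

\begin{proof}
We work at $g$. At nearby zeros only the weights in the variable $t$ change, and they remain in $(0,1)$. Let $L$ be the Jacobi operator of $g$. Send $(\dot y,\dot w)$ to the resulting variation of the conformal factor. This identifies $d\F$ with
\[
L:\mathcal W\oplus C^{4,\alpha}_{-1/2}\to C^{0,\alpha}_{-1/2}.
\]
The deficiency space $\mathcal W$ is spanned by the functions $\chi_j\dot z_j$ with $\dot z_j\in T_{z_j}\D$, and by the functions $\chi_je^{-at}\partial_iu=-\chi_jJ_-\theta_i+O(1)$, which move the punctures. With fixed punctures the index is thus $-k+2k$.

By (L2), the cokernel consists of the Jacobi fields $\psi=O(e^{t/2})$ orthogonal to $L\mathcal W$. By (L1), on the $j$th end $\psi=\psi_j+O(e^{-t/2})$ with $\psi_j\in T_{z_j}\D$. The boundary form is nondegenerate on $T_{z_j}\D$. So, by Green's formula, orthogonality to all $L(\chi_j\dot z_j)$ means that $\psi_j=0$. In that case (L1) gives $\psi=\langle A_j,\theta\rangle J_++O(e^{-\beta t})$ with $\beta>1$. The multipliers $e^{\pm T}$ are simple in degree $1$, so the boundary form pairs $J_+$ and $J_-$ nontrivially. The remaining conditions therefore say that $A_j=0$. Thus the cokernel is exactly the space of Jacobi fields in the definition of nondegeneracy.

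Finally, suppose that $d\F$ is onto and $dz_j=0$ on its kernel. The restriction of $d\F$ to $\{\dot z_j=0\}$ has the same kernel and a smaller index, so it is not onto. Let $\psi\neq0$ annihilate its range. Then $\psi_j\neq0$, since otherwise $\psi$ would annihilate the range of $d\F$. But $\psi$ lies in $\mathcal W\oplus C^{4,\alpha}_{-1/2}$. It is therefore an element of $\ker d\F$ with $\dot z_j=\psi_j\neq0$, a contradiction.
\end{proof}

So the nondegenerate metrics form an open subset of $\M_k$, which is a manifold. We call an end of a nondegenerate metric \emph{regular} if the differential of its energy on this manifold is nonzero. A regular end has $h>\bar h$.

\begin{lemma}\label{lem:arc}
Let $g$ be a summand whose marked end has energy $h_*$, and let $\mathcal U$ be a neighborhood of $g$. If $g$ is not minimal, then every $h>h_*$ close enough to $h_*$ is the energy of a regular marked end of a nondegenerate metric in $\mathcal U$. If $g$ is not maximal, the same holds for $h<h_*$. A summand with $h_*=\bar h$ is not minimal.
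\end{lemma}

\begin{proof}
Lyapunov--Schmidt reduction identifies a neighborhood of $g$ with the zero set of a finite-dimensional analytic map. The nondegenerate metrics are the zeros at which this map has surjective differential. So those with $h>h_*$ form a semianalytic set. If $g$ is not minimal, it lies in the closure of this set, and the curve selection lemma \cite{Loj} gives an analytic arc from $g$ into the set. Along the arc $h$ is analytic and nonconstant. Hence its derivative is nonzero for small positive values of the parameter. The other sign is treated in the same way.

For the last claim, note that $\bar h$ is attained at only one point of $\D$. By Proposition \ref{prop:local}, a nondegenerate metric with $h=\bar h$ is a limit of nondegenerate metrics with $h>\bar h$.
\end{proof}

\section{Gluing Ends of Equal Necksize}\label{sec:equal}

\subsection{The approximate solution}

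Let $g_1$ and $g_2$ be nondegenerate, with marked ends of the same energy $h_*>\bar h$. After dilations, both marked asymptotes are $V_{h_*}$. Nearby elements of $\D$ have the form $V_h(\cdot-\tau)$, and we use this $\tau$ in the charts $\F_1,\F_2$ of \eqref{chart}. Write $h^i$ for the energy parameter of the $i$th marked end. On that end
\[
\F_i=\N_{h^i}(w_i),\qquad\N_h(w):=P^hw-f(W_h+w)+f(W_h).
\]
Here $P^h$ is the Paneitz operator of $\mu^2ds^2+d\theta^2$ with $\mu=T(h)/T(h_*)$. The function $W_h(s)=V_h(\mu s)$ is even and has period $T(h_*)$.

Fix $O\in O(n)$ and a large integer $m$, and put $S=mT(h_*)$. Truncate the marked ends at $s_i=7S/8$ and identify
\[
(s_2,\theta_2)=(S-s_1,O\theta_1).
\]
Let $\eta_i$ be a cutoff function equal to $1$ for $s_i\leq3S/4$ and to $0$ for $s_i\geq3S/4+1$. Let $\kappa_1+\kappa_2=1$ be a partition of unity with $\kappa_i=0$ for $s_i\geq S/2+1$. Then $\eta_i\kappa_i=\kappa_i$.

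Write $\xi=(y_1,w_1,y_2,w_2)$ and $\Theta(\xi)=h^1-h^2$. Suppose that $\Theta(\xi)=0$. Then the identification preserves the background metric and $W_h$, and in the coordinates given by $\varphi_{y_1}$ and $\varphi_{y_2}$ it is a M\"obius transformation. So the glued manifold is conformally a sphere with $k_1+k_2$ punctures. On it we define $v_\xi$ by
\[
v_\xi=W_h+\eta_1w_1+\eta_2w_2
\]
on the neck, and by the function $v$ of \eqref{chart} on the rest of each half.

\subsection{Nonlinear analysis and nondegeneracy}

Following a device from gauge theory \cite[\S7.2]{DK}, we replace the equation for $v_\xi$ by a coupled system on the unglued manifolds. For any $\xi$, whether or not $\Theta(\xi)=0$, set
\[
R=\N_{h^1}(\eta_1w_1+\eta_2w_2)-\eta_1\N_{h^1}(w_1)-\eta_2\N_{h^1}(w_2).
\]
This function is supported where $S/4-1\leq s_1\leq3S/4+1$. Define
\[
\F^m(\xi)=(\F_1+\kappa_1R,\ \F_2+\kappa_2R).
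\]
If $\Theta(\xi)=0$ and $\F^m(\xi)=(\phi_1,\phi_2)$, then on the glued manifold, with its background metric $\hat g$,
\begin{equation}\label{splice}
P_{\hat g}v_\xi-f(v_\xi)=R+\sum_i\eta_i(\phi_i-\kappa_iR)=\eta_1\phi_1+\eta_2\phi_2 .
\end{equation}

\begin{proposition}\label{prop:glue}
There are a neighborhood $\mathcal U$ of $(g_1,g_2)$ in $\M_{k_1+1}\times\M_{k_2+1}$ and, for large $m$, maps $\xi_m:\mathcal U\to\{\F^m=0\}$ that converge in $C^1$ to the inclusion of $\mathcal U$ in the chart. They have the following properties.
\begin{enumerate}
\item[(i)] Each zero $x$ of $\Theta\circ\xi_m$ gives a metric $G_m(x)\in\M_{k_1+k_2}$, depending continuously on $x$.
\item[(ii)] If such zeros $x_m$ converge to $(g_1,g_2)$, then the metrics $G_m(x_m)$ glue $g_1$ and $g_2$ with no additional punctures.
\item[(iii)] If $d(\Theta\circ\xi_m)\neq0$ at $x$, then $G_m(x)$ is nondegenerate.
\end{enumerate}
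\end{proposition}

\begin{proof}
On the support of $\kappa_1$ we have $\eta_1=1$. There, with $\N=\N_{h^1}$,
\[
R=\big[\N(w_1+\eta_2w_2)-\N(w_1)-\N(\eta_2w_2)\big]+\big[\N(\eta_2w_2)-\eta_2\N(w_2)\big].
\]
The first bracket is $-\eta_2w_1w_2$ times an average of $f''$, so it is $O(e^{-S/2})$. The weight $e^{s_1/2}$ is $O(e^{S/4})$ on the support of $\kappa_1$. The second bracket is supported in $S/4-1\leq s_1\leq S/4$. It is $O(e^{-3S/8})$, and the weight there is $O(e^{S/8})$. The same bounds hold for the H\"older norms and for the first derivatives in $(h^1,w_1,w_2)$, and likewise for $\kappa_2R$. Thus $\F^m-(\F_1,\F_2)=O(e^{-S/4})$ in $C^1$ on a fixed ball.

By Proposition \ref{prop:local}, $(\F_1,\F_2)$ is a submersion with finite-dimensional fibers. In local coordinates it is a projection $(x,\phi)\mapsto\phi$. The contraction principle then writes $\{\F^m=0\}$ as a graph over $\mathcal U$ that tends to zero in $C^1$, and $d\F^m$ is surjective along this graph. This defines $\xi_m$. Statements (i) and (ii) follow from \eqref{splice} and elliptic regularity, with $B_i^m=\{s_i>S/4\}$, after translating the marked punctures back to $q_0^i$.

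Under the hypothesis of (iii), the map $(\F^m,\Theta)$ is a submersion at $\xi_m(x)$. Let $\phi$ be smooth with compact support on the glued manifold. There is a $C^1$ curve $\xi(\sigma)$ through $\xi_m(x)$ with $\Theta=0$ and $\F^m=\sigma(\kappa_1\phi,\kappa_2\phi)$. Transfer $v_{\xi(\sigma)}$ to the sphere and differentiate \eqref{splice} at $\sigma=0$. We obtain $L\dot v=\phi$, where $L$ is the Jacobi operator of $G_m(x)$. The punctures and asymptotes move differentiably, so $\dot v$ and its derivatives are $O(e^t)$ on every end. If $\psi=O(e^{-\beta t})$ is a Jacobi field with $\beta>1$, Green's formula gives $\int\psi\phi=0$. Since $\phi$ is arbitrary, $\psi=0$.
\end{proof}

If one marked end is regular, then $d\Theta\neq0$ at $(g_1,g_2)$. In that case $\Theta\circ\xi_m$ has regular zeros converging to $(g_1,g_2)$, and we recover the theorem of \cite{ACRS}.

\begin{corollary}\label{cor:old}
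Let two nondegenerate metrics have marked ends of equal necksize, one of them regular. Then they can be glued with no additional punctures, by nondegenerate metrics, using any $O\in O(n)$ and all large $m$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:equal}}

(a) Suppose that the $g^m$ have no additional punctures. By \eqref{upper}, each unmarked puncture of $g_i$ is a limit of punctures of $(\Phi_i^m)^*g^m$. This accounts for all the punctures of $g^m$. Let $\Upsilon_m=(\Phi_1^m)^{-1}\Phi_2^m$. By disjointness, $p_1^m=\Upsilon_m(\infty)$ lies in $B_1^m$ and $p_2^m=\Upsilon_m^{-1}(\infty)$ lies in $B_2^m$. So $p_i^m\to q_0^i$.

In the cylindrical coordinates centered at $p_2^m$ and $p_1^m$, the map $\Upsilon_m$ has the form $(t,\theta)\mapsto(c-t,O\theta)$, which preserves \eqref{poho}. The spheres of a fixed small radius about $p_1^m$ and $p_2^m$ bound an annulus without punctures in the glued manifold. The energies computed on the two spheres are therefore equal. They converge to the energies of the two marked ends, so $\eps_1=\eps_2$.

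(b) By Lemma \ref{lem:arc}, there are nondegenerate metrics arbitrarily close to $g_1$ and $g_2$ whose marked ends are regular and have equal energy. Apply Corollary \ref{cor:old} and take a diagonal sequence. The statement about $\beps$ is the last part of Lemma \ref{lem:arc}.

(c) By (b) we may assume that $h_*>\bar h$. The function $\Theta$ is nonnegative near $(g_1,g_2)$ only if $g_1$ is maximal and $g_2$ is minimal. It is nonpositive only in the opposite situation. Hence $\Theta$ takes both signs on every connected neighborhood of $(g_1,g_2)$ in $\mathcal U$. For large $m$ so does $\Theta\circ\xi_m$, which therefore vanishes somewhere in that neighborhood. Proposition \ref{prop:glue}(ii) finishes the proof. \qed

\section{Metrics with Three Ends}\label{sec:three}

Fix $\Lambda=\{q_1,q_2,q_3\}$, and let $\M_\Lambda\subset\M_3$ consist of the metrics with these punctures. In this section the punctures are held fixed in \eqref{chart}, so $\F$ has index $3$. We write $z_j$ and $h_j$ for the asymptote and the energy at $q_j$.

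\subsection{Ends of small necksize}

By Theorem \ref{thm:FK}, the metrics whose only punctures are $q_1$ and $q_2$ form a surface $\D_{12}$. Each of $z_1$ and $z_2$ is an analytic diffeomorphism from $\D_{12}$ onto $\D$, and $h_1=h_2$ on $\D_{12}$. We define $\D_{13}$ in the same way.

The existence part of the next proposition is in the spirit of \cite{MP,ACDRS}. For the continuation argument, the uniqueness part is essential.

\begin{proposition}\label{prop:thin}
Let $\Psi(z_1,z_2)$ be an analytic $\R^2$-valued function whose restriction to $\D_{12}$ vanishes at $g_*$ and has invertible differential there. For each $h<0$ close to zero there is $g_h\in\M_\Lambda$ with $\Psi=0$ and $h_3=h$, such that
\begin{enumerate}
\item[(i)] $g_h\to g_*$ in $C^\infty_{\rm loc}(\Ss^n\setminus\Lambda)$ as $h\to0$;
\item[(ii)] every sequence in $\M_\Lambda\cap\{\Psi=0\}$ that converges locally to $g_*$ eventually consists of metrics $g_h$;
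\item[(iii)] $d(\F,\Psi,h_3)$ is invertible at $g_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the construction of Section \ref{sec:chart} at $q_1$ and $q_2$, based at $g_*$, with $y=(z_1,z_2)$. We take the background metric to be cylindrical at $q_3$ as well. The weights are $\frac12$ on the first two ends and $\gamma=a+\frac32$ on the third. For $h\leq0$ and $\xi=(y,\zeta,w)$ put
\[
\mathcal G_h(\xi)=\big(P_{\hat g_y}v-f(v),\ \Psi(y)\big),\qquad v=\chi_1W_1+\chi_2W_2+\chi_3V_{h,\zeta}+w,
\]
where $\chi_3$ is supported far out on the third end. By \eqref{jet}, $g_*$ corresponds to a zero $\xi_*=(y_*,\zeta_*,w_*)$ of $\mathcal G_0$ with $w_*=O(e^{-bt})$ on that end.

\smallskip
\noindent\emph{Step 1: uniform bounds.} Where $\chi_3=1$, the first component of $\mathcal G_h$ is
\begin{equation}\label{thinop}
Pw-w\int_0^1f'(V_{h,\zeta}+\sigma w)\,d\sigma .
\end{equation}
By \eqref{harnack}, $ce^{-at}\leq V_{h,\zeta}\leq C$, and each derivative of $V_{h,\zeta}$ in $(t,\theta,\zeta)$ is $O(V_{h,\zeta})$. Since $\gamma>a$, we have $|w|\leq\frac12V_{h,\zeta}$ there for $\xi$ in a fixed ball about $\xi_*$. Also $v^jf^{(j+1)}(v)$ is bounded for bounded $v>0$. Hence the first two derivatives of $\mathcal G_h$ are bounded on this ball, uniformly for small $h$.

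At $\xi_*$, the expression \eqref{thinop} and its $\zeta$-derivative are $O(e^{-bt})$ uniformly in $h$, and they converge locally as $h\to0$. Because $\gamma<b$, it follows that, in norm,
\begin{equation}\label{normconv}
\mathcal G_h(\xi_*)\to0,\qquad\partial_{(y,\zeta)}\mathcal G_h(\xi_*)\to\partial_{(y,\zeta)}\mathcal G_0(\xi_*).
\end{equation}

\smallskip
\noindent\emph{Step 2: a uniformly bounded inverse.} Let $h<0$ be small. By (L2) and \eqref{gap}, the derivative in $w$ of the first component has index $-3-n$, since the weight on the third end has passed only the root $1$. There are $4+(n+1)$ parameters and two constraints. So $d\mathcal G_h(\xi_*)$ has index zero.

Suppose that $h_i\to0$, $\|\dot\xi_i\|=1$ and $d\mathcal G_{h_i}(\xi_*)\dot\xi_i\to0$. Pass to a limit $(\dot y,\dot\zeta,\dot w)$, where $\dot w_i\to\dot w$ locally. The limit defines a Jacobi field $\psi$ of $g_*$ on $\Ss^n\setminus\Lambda$. In the Euclidean gauge $\psi$ is bounded near $q_3$, so it extends smoothly across $q_3$. It grows at most linearly on the other two ends. By Lemmas \ref{lem:floquet} and \ref{lem:D} it is tangent to $\D_{12}$, and then $d\Psi(\dot y)=0$ forces $\psi=0$.

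The asymptotics of $\psi$ at $q_1$ and $q_2$ give $\dot y=0$. Its $1$-jet at $q_3$ gives $\dot\zeta=0$, by \eqref{jet}. Hence $\dot w=0$. By \eqref{normconv}, $\partial_w\mathcal G_{h_i}(\xi_*)\dot w_i\to0$ in norm. On each end the potential of this operator differs from a Delaunay potential by $O(e^{-t})$, uniformly in $i$. Lemma \ref{lem:estimate} and Schauder estimates now give $\|\dot w_i\|\to0$, a contradiction.

By the contraction principle, for small $h$ the map $\mathcal G_h$ has exactly one zero $\xi_h$ in a fixed ball about $\xi_*$. Moreover $\xi_h\to\xi_*$, and $d\mathcal G_h(\xi_h)$ is invertible. This defines $g_h$ and proves (i).

\smallskip
\noindent\emph{Step 3: uniqueness.} Along a sequence as in (ii) we have $h_3\to0$. Apply Proposition \ref{prop:uniform}(i) at $q_1$ and $q_2$, and Proposition \ref{prop:uniform}(ii) at $q_3$. The decay rates there are strictly better than our weights. So the metrics correspond to zeros of $\mathcal G_{h_3}$ that converge to $\xi_*$ in norm. This proves (ii).

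\smallskip
\noindent\emph{Step 4: invertibility.} The operator in (iii) has index zero. Let $\psi$ be a Jacobi field of $g_h$ in its kernel. Since $dh_3=0$, the variation $\dot z_3$ is a multiple of $z_3'$. So on the third end $\psi_1=\psi-\dot\tau\,\partial_\tau V_{h,\zeta}$ is $O(e^{-t/2})$ for some $\dot\tau$. As $v=V_{h,\zeta}+O(e^{-\gamma t})$, we have
\[
\LL_{z_3}\psi_1=O(e^{-t}|\psi_1|)+O(e^{-\gamma t}).
\]
By (L1), \eqref{gap} and \eqref{expand}, subtracting a suitable $\partial_AV_{h,\zeta}\cdot\dot A$ leaves a function that is $O(e^{-3t/2})$ and satisfies the same relation. Iterating (L1) shows that it is $O(e^{-\gamma t})$. Thus $\psi$ comes from $\ker d\mathcal G_h(\xi_h)$, and so $\psi=0$.
\end{proof}

\subsection{Global continuation}

Let $\Z\subset\M_\Lambda$ be a closed set defined locally by two analytic equations $\Psi(z_1,z_2)=0$. Then $(\F,\Psi)$ has index one. Let $\Z_{\rm reg}\subset\Z$ be the set where its differential is surjective. This is a one-dimensional manifold, and by Proposition \ref{prop:local} its points are nondegenerate metrics. The following principle is that of \cite{Dan,BT}.

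\begin{lemma}\label{lem:parity}
Suppose that, outside a compact set, $\Z$ consists of exactly two disjoint properly embedded half-lines contained in $\Z_{\rm reg}$. Then they are joined by a path in $\Z$, all but finitely many points of which lie in $\Z_{\rm reg}$.
\end{lemma}

\begin{proof}
Near any of its points, Lyapunov--Schmidt reduction identifies $\Z$ with the zero set of an analytic germ $(\R^{d+1},0)\to(\R^d,0)$. The set $\Z_{\rm reg}$ corresponds to the zeros of rank $d$. Complexify the germ. The irreducible components of the complex zero set that contain points of rank $d$ are finitely many curves. On each of them the rank is $d$ away from the origin.

Such a curve, if it is not invariant under conjugation, has no real point other than the origin. An invariant one has an injective Puiseux parametrization with real coefficients, and so it has exactly two real half-branches. Hence the closure of $\Z_{\rm reg}$ is a locally finite graph, with an even number of edges at each vertex, whose points outside $\Z_{\rm reg}$ are isolated.

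Cutting off the two half-lines leaves a finite graph with exactly two vertices of odd degree. These must lie in the same component.
\end{proof}

The next proposition contains Theorem \ref{thm:three}.

\begin{proposition}\label{prop:three}
Let $h_*\in(\bar h,0)$. For every $h\in[\bar h,0)\setminus\{h_*\}$ there is a metric in $\M_\Lambda$ with $h_1=h_*$ and $h_2=h$. For all but countably many $h$ it can be chosen nondegenerate, with $dh_1$ and $dh_2$ linearly independent on the moduli space.
\end{proposition}

\begin{proof}
Consider any sequence in $\M_\Lambda$ with $h_1=h_*$. A subsequence converges locally. The limit has energy $h_*\neq0$ at $q_1$, so it is positive and singular at $q_1$. By Theorem \ref{thm:FK} it has at least one other singular point. There are therefore three possibilities:
\begin{itemize}
\item the subsequence converges in $\M_\Lambda$;
\item $h_3\to0$ and the limit lies in $\D_{12}$;
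\item $h_2\to0$ and the limit lies in $\D_{13}$.
\end{itemize}
By Proposition \ref{prop:uniform}(i), the asymptotes converge at the surviving ends. We now apply Lemma \ref{lem:parity} to two different sets.

\smallskip
\noindent\emph{The range $h_*<h<0$.} Let $\Z=\{z_1=V_{h_*}\}$. Exactly one point of $\D_{12}$ and one point of $\D_{13}$ satisfy this condition. Proposition \ref{prop:thin} applies at both, with $q_2$ and $q_3$ interchanged at the second. By the three possibilities above, for small $\delta$ each of $\Z\cap\{h_3>-\delta\}$ and $\Z\cap\{h_2>-\delta\}$ is a single arc in $\Z_{\rm reg}$, parametrized by the small energy, and the rest of $\Z$ is compact. Lemma \ref{lem:parity} joins the two arcs. We have $h_2\to h_*$ along the first and $h_2\to0$ along the second. So $h_2$ takes every value in $(h_*,0)$ on the resulting path.

\smallskip
\noindent\emph{The range $\bar h\leq h<h_*$.} The metrics in $\D_{13}$ of energy $h_*$ form a compact set. Choose $t_0$ so that $2^ae^{at_0}>u(q_2)$ for all of them, and let
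\[
\Z=\{h_1=h_*,\ z_2'(t_0)=0\}.
\]
First, $h_2$ stays away from zero on $\Z$. Otherwise, by Proposition \ref{prop:uniform}(ii) and \eqref{jet}, the asymptotes $z_2$ would converge locally along a sequence to $V_0(\cdot-\tau)$ with $\tau<t_0$. This is impossible, because $V_0'(t_0-\tau)\neq0$.

Next, exactly two points of $\D_{12}$ satisfy the two conditions. At one of them $z_2$ has a minimum at $t_0$, and at the other it has a maximum. At both points $dh_1\neq0$, and its kernel is spanned by translation in $t$. The derivative of $z_2'(t_0)$ in that direction is $z_2''(t_0)$, which is nonzero by Lemma \ref{lem:floquet}. So Proposition \ref{prop:thin} applies at both points. Again $\Z$ is compact apart from two regular arcs, and Lemma \ref{lem:parity} joins them.

Along this path $z_2'(t_0)=0$, while $z_2''(t_0)$ changes sign. At a point where it vanishes, $z_2$ is constant by Lemma \ref{lem:floquet}, so $h_2=\bar h$. Since $h_2\to h_*$ at the ends of the path, $h_2$ takes every value in $[\bar h,h_*)$.

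\smallskip
In both cases $h_2$ is analytic in each chart of the curve $\Z_{\rm reg}$, so it has only countably many critical values there. Discard these, together with the finitely many values taken at points of the path outside $\Z_{\rm reg}$. Each remaining value is attained at a point where $d(\F,\Psi,h_2)$ is invertible. The metric there is nondegenerate. Since $dh_1$ is a nonzero combination of the components of $d\Psi$, it is independent of $dh_2$.
\end{proof}

\section{Gluing Ends of Arbitrary Necksizes}\label{sec:general}

We first use a three-ended metric to split an end in two.

\begin{lemma}\label{lem:split}
Let $g\in\M_k$ be nondegenerate, let $q$ be one of its punctures, and let $I\subset(\bar h,0)$ be an open interval. There are nondegenerate metrics $G^m\in\M_{k+1}$ that converge to $g$ locally on its domain, with the following properties. Two punctures $q',q''$ of $G^m$ converge to $q$, and the others converge to the remaining punctures of $g$. The energy at $q'$ lies in $I$, and $G^m$, marked at $q'$, is not rigid.
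\end{lemma}

\begin{proof}
By Lemma \ref{lem:arc} and a diagonal argument, we may assume that the energy $h_*$ at $q$ exceeds $\bar h$. Proposition \ref{prop:three} gives a nondegenerate metric in $\M_3$ with $h_1=h_*$, with $h_2\in I$, and with $dh_1,dh_2$ independent. Apply Proposition \ref{prop:glue} to $g$ and the first end of this metric. The functions $\Theta$ and $h_2$ have independent differentials on $\mathcal U$ near the base point. So, for large $m$, the zero set of $\Theta\circ\xi_m$ contains a curve of regular zeros, parametrized by $h_2\circ\xi_m$, through a point $x_m$ that tends to the base point. This curve gives a continuous family of nondegenerate metrics along which the energy $h_2$ varies. Take $G^m=G_m(x_m)$, written in the coordinates of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Fix a small $\delta>0$. Let $B\ni q_0^i$ be a round ball of radius less than $\delta$, and let $\Phi$ be a M\"obius transformation. We say that a metric $G$ has a \emph{copy} of $g_i$ in the closed ball $K=\Phi(\Ss^n\setminus B)$ if two conditions hold. First, $K$ contains exactly $k_i$ punctures of $G$, all in its interior. Second, outside the $\delta$-neighborhood of the punctures of $g_i$, the $C^4$ distance from $\Phi^*G$ to $g_i$ is less than $\delta$.

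A copy persists under small changes of $G$ in the moduli space. It also persists, for large $m$, when Lemma \ref{lem:split} or Corollary \ref{cor:old} is applied at a puncture outside $K$. By elliptic regularity, it suffices to find for each $\delta$ a nondegenerate metric with the stated number of punctures that has copies of all the summands in disjoint balls.

Order the summands so that $g_1$ is rigid if any of them is. For each $i\geq2$ we claim that there is an open interval $I_i$ with the following property. Every $h\in I_i$ is the energy of a regular end of a nondegenerate metric $g_{i,h}$, which has a copy of $g_i$ in a ball not containing that end. If $g_i$ is not rigid, this follows from Lemma \ref{lem:arc}, and $g_{i,h}$ has $k_i+1$ punctures. If $g_i$ is rigid, first apply Lemma \ref{lem:split} at the marked puncture of a nearby nondegenerate metric, and then apply Lemma \ref{lem:arc} at $q'$. In this case $g_{i,h}$ has $k_i+2$ punctures.

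We now add the summands one at a time. Suppose that $G$ is nondegenerate, has copies of $g_1,\dots,g_{i-1}$ in disjoint balls, and has a puncture $q$ outside these balls. To start, we take for $G$ a nondegenerate metric close to $g_1$. Split $q$ into $q'$ and $q''$ by Lemma \ref{lem:split}, with $I=I_i$, and let $h\in I_i$ be the energy at $q'$. Then attach $g_{i,h}$ at $q'$ by Corollary \ref{cor:old}.

For long enough necks the result is nondegenerate, retains the old copies, and has a copy of $g_i$ in a small ball near $q'$. The puncture near $q''$ lies outside all these balls, so the induction continues. This step adds $k_i$ punctures if $g_i$ is not rigid and $k_i+1$ if it is. We began with $k_1+1$ punctures, so we finish with $k_1+\dots+k_N+\max\{1,r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement is Theorem \ref{thm:many} with $N=2$. Let $\mathcal E$ be the set of necksizes less than $\beps$ of all maximal or minimal summands, with any number of punctures. Each of these is a local extreme value of the necksize on the closure of the nondegenerate set in some $\M_k$. That closure has a countable base, and a local extreme value is the supremum or infimum over some member of the base. So $\mathcal E$ is countable.

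By the definition of $\mathcal E$ and Lemma \ref{lem:arc}, a summand whose necksize is not in $\mathcal E$ is not minimal, and hence not rigid. If $\eps_1=\eps_2\notin\mathcal E$, Theorem \ref{thm:equal}(b) applies. If $\eps_1\neq\eps_2$ and one of them is not in $\mathcal E$, then one additional puncture suffices by Theorem \ref{thm:many}, and one is necessary by Theorem \ref{thm:equal}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Delaunay metrics are nondegenerate, because no nonzero solution of a linear periodic ODE decays at both ends. They are clearly not rigid. Apply Theorem \ref{thm:many} to $k-1$ Delaunay metrics with given necksizes. The glued metrics lie in $\M_k$. Since \eqref{poho} can be computed on a fixed sphere, the necksizes of their first $k-1$ ends converge to the given ones.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACRS} A. S. Aiken, R. Caju, J. Ratzkin and A. Silva Santos, \emph{An end to end gluing construction for metrics of constant $Q$-curvature}, arXiv:2503.09234.

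\bibitem{ACDRS} J. H. Andrade, R. Caju, J. M. do \'O, J. Ratzkin and A. Silva Santos, \emph{Constant $Q$-curvature metrics with Delaunay ends: the nondegenerate case}, arXiv:2110.05234.

\bibitem{ADR} J. H. Andrade, J. M. do \'O and J. Ratzkin, \emph{Compactness within the space of complete, constant $Q$-curvature metrics on the sphere with isolated singularities}, arXiv:2101.11304.

\bibitem{AWY} J. H. Andrade, J. Wei and Z. Ye, \emph{Complete metrics with constant fractional higher order $Q$-curvature on the punctured sphere}, arXiv:2307.03700.

\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CRS} R. Caju, J. Ratzkin and A. Silva Santos, \emph{Moduli space theory for complete, constant $Q$-curvature metrics on finitely punctured spheres}, arXiv:2403.06511.

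\bibitem{Dan} E. N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. 27 (1973), 747--765.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{FK} R. L. Frank and T. K\"onig, \emph{Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent}, Anal. PDE 12 (2019), 1101--1113.

\bibitem{GKS} K. Gro\ss e-Brauckmann, R. Kusner and J. Sullivan, \emph{Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero}, J. Reine Angew. Math. 564 (2003), 35--61.

\bibitem{JX} T. Jin and J. Xiong, \emph{Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1167--1216.

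\bibitem{Kon} T. K\"onig, \emph{Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation}, arXiv:2612.02331.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. 135 (1999), 233--272.

\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998), 206--231.

\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant scalar curvature metrics with isolated singularities}, Duke Math. J. 99 (1999), 353--418.

\bibitem{MPU} R. Mazzeo, D. Pollack and K. Uhlenbeck, \emph{Moduli spaces of singular Yamabe metrics}, J. Amer. Math. Soc. 9 (1996), 303--344.

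\bibitem{R1} J. Ratzkin, \emph{An end to end gluing construction for metrics of constant positive scalar curvature}, arXiv:math/0201166.

\bibitem{R2} J. Ratzkin, \emph{On constant $Q$-curvature metrics with isolated singularities}, arXiv:2001.07984.

\bibitem{Sch} R. Schoen, \emph{The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.

\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem{Tau} C. H. Taubes, \emph{Gauge theory on asymptotically periodic $4$-manifolds}, J. Differential Geom. 25 (1987), 363--430.

\end{thebibliography}
\end{document}
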